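# The nullity is a subsolution: a short proof of the constant rank theorem for spacetime level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of C. Chen's constant rank theorems for the spacetime and spatial level sets of spacetime quasiconcave solutions of fully nonlinear parabolic equations. Let $W$ be the Hessian of the level sets written as graphs. We show that $\varepsilon\operatorname{tr}(W+\varepsilon I)^{-1}$ is a subsolution of a linear parabolic equation whose right side is bounded independently of $\varepsilon$. These functions decrease to $\dim\ker W$, and an integer-valued subsolution must be constant in space and nonincreasing in time. The same computation covers the $p$-Laplace and mean curvature equations, which previously needed separate proofs.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a connected open set and $\Lambda$ an open set of symmetric $n\times n$ matrices. Let $F=F(r,\nu,u,x,t)$ be a $C^{2,1}$ function on $\Lambda\times(\mathbb R^n\setminus\{0\})\times\mathbb R\times\Omega\times(0,T]$. Here $C^{k,1}$ means that the derivatives of order $k$ are locally Lipschitz. We write $\nabla$ for the spatial gradient. A function $u(x,t)$ is *spacetime quasiconcave* if its superlevel sets in $\Omega\times(0,T)$ are convex.

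For a unit vector $\theta\in\mathbb R^n$, let $\mathscr B_\theta$ be the set of symmetric $(n+1)\times(n+1)$ matrices
$$
B=\begin{pmatrix}\tilde B&b\\ b^T&\chi\end{pmatrix},\qquad \tilde B\theta=0,\qquad \tilde B<0\ \text{ on }\theta^\perp,\qquad s:=b\cdot\theta>0 .
$$
Put $J=(I_n\,|\,0)$. The structure conditions (1.3) and (1.5) of [C] concern the function
$$
\Phi(B,x,t)=F\big(s^{-1}JB^{-1}J^T,\ s^{-1}\theta,\ c,\ x,\ t\big),\qquad B\in\mathscr B_\theta,
$$
on the set where it is defined. They are, respectively:

* **(S)** For every $\theta$ and $c$, $\Phi$ is locally concave in $(B,x,t)$.
* **(S₀)** For every $\theta$, $c$ and $t$, $\Phi$ is locally concave in $(B,x)$.

Clearly (S) implies (S₀).

**Theorem 1.** *Let $\omega$ be a smooth function on $(0,\infty)$ with $\omega>0$ and $\omega''>0$. Let $u\in C^{3,1}(\Omega\times(0,T])$ be spacetime quasiconcave, with $|\nabla u|>0$ and $u_t>0$. Suppose that*
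$$
s\,\omega(s)\,u_t=F(\nabla^2u,\nabla u,u,x,t),\qquad s=1/|\nabla u|, \tag{1}
$$
*and that the matrix $F_r=(\partial F/\partial r_{ij})$ is positive definite along $u$.*

*(i) If (S) holds, the rank of the second fundamental form of the spacetime level set of $u$ at $(x,t)$ is independent of $x\in\Omega$ and nondecreasing in $t\in(0,T]$.*

*(ii) If (S₀) holds, the same is true for the spatial level sets.*

For $\omega(s)=1/s$, equation (1) is $u_t=F$. Part (i) is then the main theorem of Chen [C], and part (ii) is his theorem on spatial level sets. Other choices of $\omega$ give the remaining theorem in the introduction of [C]:

**Corollary 2.** *Both conclusions hold for spacetime quasiconcave $C^{3,1}$ solutions, with $|\nabla u|>0$ and $u_t>0$, of each of the following equations:*

*(a)* $u_t=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $\ p>1$;

*(b)* $u_t=\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$;

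*(c)* $u_t=(1+|\nabla u|^2)^{3/2}\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$.

### Previous work

Constant rank theorems go back to Caffarelli and Friedman [CF]. For level sets of solutions of elliptic equations they are due to Korevaar [K] and Bian, Guan, Ma and Xu [BGMX]. The latter use a structure condition of Bianchini, Longinetti and Salani [BLS], on which (S) is modelled. Chen, Ma and Salani [CMS] proved the spacetime theorem for the heat equation, and Chen [C] proved the results stated above. Chau and Weinkove [CW] used a two-point maximum principle to prove strong spacetime convexity for the heat equation on convex rings with zero initial data. Their result concerns that particular boundary value problem.

Chen's is the only proof of the fully nonlinear theorem that I know. It first proves (ii) with the test function $\sigma_{l+1}+\sigma_{l+2}/\sigma_{l+1}$ of Bian and Guan [BG]. It then extracts further identities from the equality case, splits (i) into two cases, and differentiates $\sigma_{l+1}$ in an adapted spacetime frame. Equations (a)–(c) each require another calculation.

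For Hessians and Codazzi tensors satisfying elliptic equations, simpler methods were found by Székelyhidi and Weinkove [SW1, SW2], Bryan, Ivaki and Scheuer [BIS], and Ogden and Yuan [OY]. These methods work with the smallest eigenvalues or their sums. They must deal with repeated eigenvalues and with third derivatives in the almost null directions. They conclude with the weak Harnack inequality or the strong maximum principle for viscosity solutions.

### What is new

We prove a differential inequality for the nullity itself, using
$$
\varepsilon\operatorname{tr}(W+\varepsilon I)^{-1}\ \downarrow\ \dim\ker W\qquad(\varepsilon\downarrow0,\ W\ge0).
$$
The quadratic term produced by differentiating a matrix inverse twice is the term that the structure condition requires. Consequently we never differentiate an eigenvalue, separate "good" from "bad" directions, or argue by induction on the rank. One estimate proves (i) and (ii) together, and the weight $\omega$ makes (a)–(c) special cases. The proof uses only calculus, linear algebra and mollification. No theorem from PDE theory is quoted, not even the strong maximum principle.

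Several ingredients are familiar. Using the value of $u$ as a coordinate is the classical partial hodograph transform. Lemma 4 is a form of the inverse convexity inequality (see [ALL, BG, BGMX]). The shift $W+\varepsilon I$ appears in [BG], and its inverse is the Hessian of the Legendre–Lewy transform used, for example, in [SY]. Viscosity arguments for constant rank appear in [BIS, OY], and the slanted tube in Lemma 3 comes from the usual proof of the parabolic strong maximum principle.

## 2. Integer-valued subsolutions

Let $Q=U\times(t_-,t_+]$, where $U\subset\mathbb R^n$ is an open ball. For $0\le\varepsilon\le\varepsilon_0$ let
$$
L_\varepsilon=a_\varepsilon^{ij}\partial_i\partial_j+d_\varepsilon^i\partial_i-\mu\,\partial_t ,
$$
with repeated indices summed from $1$ to $n$. Assume that the coefficients are jointly continuous in $(\varepsilon,x,t)$, that $(a_0^{ij})>0$, and that $\mu>0$.

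**Lemma 3.** *Suppose that $\rho_\varepsilon\in C^{1,1}(Q)$ decrease pointwise, as $\varepsilon\downarrow0$, to an integer-valued function $k$. Suppose also that $L_\varepsilon\rho_\varepsilon\ge-C$ almost everywhere, with $C$ independent of $\varepsilon$. Then*
$$
k(x_2,t_2)\le k(x_1,t_1)\qquad\text{whenever } t_1\le t_2 .
$$

*Proof.* As a decreasing limit of continuous functions, $k$ is upper semicontinuous.

*Step 1. If $\varphi$ is smooth and the restriction of $k-\varphi$ to $\{t\le t_0\}$ has a local maximum at $z_0=(x_0,t_0)$, then $L_0\varphi(z_0)\ge-C$.*

This is the usual stability argument. After adding $|z-z_0|^4$ to $\varphi$, we may assume that $z_0$ is the unique maximum point on a compact half-ball $D_0=\{|z-z_0|\le\delta,\ t\le t_0\}$.

Mollify $\rho_\varepsilon$ with a nonnegative kernel that uses only earlier times. The first two derivatives of $\rho_\varepsilon$ are locally bounded and the coefficients of $L_\varepsilon$ are continuous. A sufficiently fine mollification $\tilde\rho_\varepsilon$ therefore satisfies
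$$
|\tilde\rho_\varepsilon-\rho_\varepsilon|\le\varepsilon,\qquad L_\varepsilon\tilde\rho_\varepsilon\ge-C-\varepsilon\qquad\text{on }D_0 .
$$
Let $z_\varepsilon$ maximize $\tilde\rho_\varepsilon-\varphi$ on $D_0$. For $\varepsilon\le\varepsilon'$, monotonicity gives
$$
(\rho_{\varepsilon'}-\varphi)(z_\varepsilon)\ge(k-\varphi)(z_0)-2\varepsilon .
$$
Letting $\varepsilon\to0$ and then $\varepsilon'\to0$ shows that every limit point of $z_\varepsilon$ maximizes $k-\varphi$. Hence $z_\varepsilon\to z_0$. For small $\varepsilon$, the function $\tilde\rho_\varepsilon-\varphi$ thus has $\nabla=0$, $\nabla^2\le0$ and $\partial_t\ge0$ at $z_\varepsilon$. It follows that $L_\varepsilon\varphi(z_\varepsilon)\ge-C-\varepsilon$, and we let $\varepsilon\to0$.

*Step 2.* Write $z_i=(x_i,t_i)$, and suppose that $k(z_2)>k(z_1)$ with $t_1\le t_2$. The set $\Gamma=\{k\ge k(z_2)\}$ is closed in $Q$ and misses $z_1$. After decreasing $t_1$ slightly, we may therefore assume $t_1<t_2$. Let $\gamma$ be the affine path with $\gamma(t_i)=x_i$. Choose $\delta>0$ so that the tube
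$$
D=\{|x-\gamma(t)|\le\delta,\ t_1\le t\le t_2\}
$$
lies in $Q$ and its base $D\cap\{t=t_1\}$ misses $\Gamma$. Put
$$
\psi=|x-\gamma(t)|^4+\kappa(t-t_2),\qquad 0<\kappa(t_2-t_1)<\delta^4,
$$
and let $z_0=(x_0,t_0)$ minimize $\psi$ on $\Gamma\cap D$. Since $\psi(z_0)\le\psi(z_2)=0$, the point $z_0$ is not on the side of the tube, where $\psi>0$. Nor is it on the base. So all points near $z_0$ with $t\le t_0$ lie in $D$.

Let $h=\psi-\psi(z_0)$ and $\varphi=Nh-N^2h^2$, where $N>0$ is arbitrary. Near $z_0$ we have $|Nh|\le\frac12$. We also have $k\le k(z_0)$ there, since $k$ is upper semicontinuous and integer-valued. At such points with $t\le t_0$:

* on $\Gamma$, we have $h\ge0$ and hence $\varphi\ge0$;
* off $\Gamma$, we have $k\le k(z_0)-1$ and $\varphi>-1$.

In both cases $k-\varphi\le k(z_0)$. By Step 1,
$$
-C\le N\,L_0\psi(z_0)-2N^2\big(a_0^{ij}\psi_i\psi_j\big)(z_0)\qquad\text{for all }N>0 .
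$$
This forces $\nabla\psi(z_0)=0$ and $L_0\psi(z_0)\ge0$. But $\nabla\psi(z_0)=0$ means $x_0=\gamma(t_0)$, and then $L_0\psi(z_0)=-\kappa\mu(z_0)<0$, a contradiction. ∎

## 3. The equation in graph coordinates

Let $u$ be as in Theorem 1 and fix a point of $\Omega\times(0,T]$. The hypotheses are preserved by rotations of $x$, so we may assume $u_{x_n}>0$ at this point. Write $x=(y,x_n)$.

The map $(x,t)\mapsto(y,u(x,t),t)$ preserves time. It takes a relative neighbourhood of the point diffeomorphically onto a cylinder $Q$ as in Section 2. Its inverse is given by $x_n=g(y,c,t)$, where $g\in C^{3,1}$ and
$$
u\big(y,g(y,c,t),t\big)=c. \tag{2}
$$
For functions on $Q$, the symbol $\nabla$ and the indices $i,j$ refer to the $n$ variables $(y,c)$.

The level set $\{u=c\}$ is the graph of $g(\cdot,c,\cdot)$, and the superlevel set lies above it. The spacetime and spatial second fundamental forms are therefore positive multiples of $D^2_{(y,t)}g$ and $D_y^2g$, respectively. Quasiconcavity gives
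$$
D^2_{(y,t)}g\ge0, \tag{3}
$$
and this extends to $t=T$ by continuity.

Put
$$
H=\nabla^2g,\qquad (q,\sigma)=\nabla g=(g_y,g_c),\qquad w=\sqrt{1+|q|^2},\qquad P=\begin{pmatrix}I_{n-1}&0\\ q^T&\sigma\end{pmatrix}.
$$
Differentiating (2) gives $P^T\nabla u=e_n$ and $P^T(\nabla^2u)P+u_{x_n}H=0$. Thus $\sigma=1/u_{x_n}>0$, and $\nabla u$ and $\nabla^2u$ are equal to
$$
\nu=P^{-T}e_n=\frac{(-q,1)}{\sigma},\qquad r=-\frac1\sigma P^{-T}HP^{-1}. \tag{4}
$$
Also $s=\sigma/w$ and $g_t=-\sigma u_t<0$.

Regarding $H,q,\sigma$ as independent variables in (4), define
$$
f(H,q,\sigma,c,x,t)=F(r,\nu,c,x,t),\qquad \mu(q,\sigma)=\frac{\omega(\sigma/w)}{w}.
$$
Equation (1) becomes
$$
f(Z)+\mu(\nabla g)\,g_t=0,\qquad Z=\big(\nabla^2g,\ \nabla g,\ c,\ (y,g),\ t\big). \tag{5}
$$
Here $\mu>0$ and $\mu_{\sigma\sigma}>0$. The matrix
$$
a:=-f_H=\sigma^{-1}P^{-1}F_rP^{-T}
$$
is positive definite at $Z$.

The next lemma is our only use of the structure condition. We write $f'$ and $f''$ for the derivatives of $f$ in all its variables.

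**Lemma 4.** *Consider a point $(H,q,\sigma,c,x,t)$ of the domain of $f$, with $\sigma>0$ and $t<T$, at which the upper left $(n-1)\times(n-1)$ block $A$ of $H$ is positive definite. Put $\Pi=\operatorname{diag}(A^{-1},0)$. Let $V=(X,0,\dot\sigma,0,\dot x,\dot t)$ be a direction with no $q$ or $c$ component. If (S) holds, or if (S₀) holds and $\dot t=0$, then*
$$
f''[V,V]\le2a^{ij}(X\Pi X)_{ij}.
$$

*Proof.* Keep $q$ fixed. This fixes $w$ and $\theta=(-q,1)/w$, and we have $\nu=\theta/s$ with $s=\sigma/w$. Put
$$
K=\begin{pmatrix}-H/w&e_n\\ e_n^T&0\end{pmatrix},\qquad \hat P=\begin{pmatrix}P&0\\0&1\end{pmatrix}.
$$
The system $K(\zeta,\tau)=(\eta,0)$ forces $\zeta_n=0$, then $\zeta=-w\Pi\eta$, and then determines $\tau$. So $K$ is invertible, and the upper left $n\times n$ block of $K^{-1}$ is $-w\Pi$. Set $B=\hat PK^{-1}\hat P^T$. By (4),
$$
B^{-1}=\begin{pmatrix}sr&\nu\\ \nu^T&0\end{pmatrix}.
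$$
The last column gives $B(\nu,0)=e_{n+1}$, that is, $\tilde B\theta=0$ and $b\cdot\theta=s$. Moreover $\tilde B=-wP\Pi P^T$ is negative semidefinite of rank $n-1$. Hence $B\in\mathscr B_\theta$ and $f=\Phi(B,x,t)$.

Write $\hat P=P_0+\sigma e_ne_n^T$, where $P_0$ depends only on $q$. Since $K^{-1}e_n=e_{n+1}=P_0e_{n+1}$,
$$
B=P_0K^{-1}P_0^T+\sigma\,(e_ne_{n+1}^T+e_{n+1}e_n^T).
$$
Thus $B$ is linear in $(K^{-1},\sigma)$.

Now move along the curve
$$
H(\lambda)=H+\lambda X+\lambda^2X\Pi X,\qquad (\sigma,x,t)(\lambda)=(\sigma,x,t)+\lambda(\dot\sigma,\dot x,\dot t).
$$
At $\lambda=0$ we have $\dot K=\operatorname{diag}(-X/w,0)$ and
$$
\ddot K=\operatorname{diag}(-2X\Pi X/w,\,0)=2\dot KK^{-1}\dot K .
$$
The second derivative of $K^{-1}$, which is $K^{-1}(2\dot KK^{-1}\dot K-\ddot K)K^{-1}$, therefore vanishes. So the curve $(B,x,t)(\lambda)$ has zero acceleration at $\lambda=0$, and the concavity of $\Phi$ gives
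$$
0\ge\frac{d^2f}{d\lambda^2}\Big|_{\lambda=0}=f''[V,V]-2a^{ij}(X\Pi X)_{ij}.\qquad∎
$$

We shall also use the elementary formula
$$
\langle M^{-1}\eta,\eta\rangle=\max_\zeta\big(2\langle\eta,\zeta\rangle-\langle M\zeta,\zeta\rangle\big),\qquad M>0. \tag{6}
$$

## 4. Proof of Theorem 1

Let $W=D^2_{(y,t)}g$ in case (i) and $W=D_y^2g$ in case (ii). Put
$$
R=(W+\varepsilon I)^{-1},\qquad \rho_\varepsilon=\varepsilon\operatorname{tr}R .
$$
Since $W\ge0$, the functions $\rho_\varepsilon$ belong to $C^{1,1}(Q)$ and decrease to $\dim\ker W$.

Let $Z_\varepsilon$ be $Z$ with $\nabla^2g$ replaced by $\nabla^2g+\varepsilon I$. Shrink $Q$ so that $g$ is defined on a relative neighbourhood of $\overline Q$. For small $\varepsilon_0$, all values of $Z_\varepsilon$ with $0\le\varepsilon\le\varepsilon_0$ then lie in a compact subset of the domain of $f$. Define
$$
L_\varepsilon v=a_\varepsilon^{ij}v_{ij}-\big(f_{(q,\sigma)}(Z_\varepsilon)+g_t\,\mu'\big)\cdot\nabla v-\mu\,v_t,\qquad a_\varepsilon=a(Z_\varepsilon),
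$$
where $\mu$ and its derivatives are evaluated at $\nabla g$. After decreasing $\varepsilon_0$ we have $a_\varepsilon>0$. These operators satisfy the assumptions of Section 2. We show that $L_\varepsilon\rho_\varepsilon\ge-C$ almost everywhere.

Work at a point with $t<T$ at which the third derivatives of $g$ are differentiable. Almost every point is of this kind. Let $\xi$ be a constant vector in the space on which $W$ acts. Thus $\xi$ has no $c$ component, and in case (ii) it has no $t$ component. Put
$$
v=g_{\xi\xi}=\langle W\xi,\xi\rangle,\qquad E=|\xi|\,\big(|W\xi|+\varepsilon|\xi|\big),
$$
so that $0\le v\le E$. The constants in $C$ and $O(\cdot)$ below are independent of $\varepsilon$, $\xi$ and the point.

**Differentiating the equation.** Differentiating (5) twice in the direction $\xi$ gives
$$
\begin{aligned}
0={}&f'(Z)Z_{\xi\xi}+f''(Z)[Z_\xi,Z_\xi]+\mu v_t+g_t\,\mu'\cdot\nabla v\\
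&+2g_{t\xi}\,\mu'\cdot\nabla g_\xi+g_t\,\mu''[\nabla g_\xi,\nabla g_\xi].
\end{aligned}
$$
We have $|Z_\xi|\le C|\xi|$ and $|Z_{\xi\xi}|\le C|\xi|^2$. Since $f\in C^{2,1}$, evaluating $f'$ and $f''$ at $Z_\varepsilon$ instead of $Z$ makes an error $O(\varepsilon|\xi|^2)$. Also $Z_{\xi\xi}=(\nabla^2v,\nabla v,0,ve_n,0)$. Hence
$$
L_\varepsilon v=f''(Z_\varepsilon)[Z_\xi,Z_\xi]+2g_{t\xi}\,\mu'\cdot\nabla g_\xi+g_t\,\mu''[\nabla g_\xi,\nabla g_\xi]+O(E).
$$

Let $\pi$ be the projection onto the $y$ components, which is the identity in case (ii). Then $\nabla g_\xi=(q_\xi,\sigma_\xi)$ with $q_\xi=\pi W\xi$. Every term containing a factor $q_\xi$ is therefore $O(E)$. If $V$ denotes $Z_\xi$ with its $q$ component set to zero, we obtain
$$
L_\varepsilon v=f''(Z_\varepsilon)[V,V]+\big(2\mu_\sigma\, g_{t\xi}\,\sigma_\xi+g_t\,\mu_{\sigma\sigma}\,\sigma_\xi^2\big)+O(E). \tag{7}
$$

**Estimating the two terms.** The coefficient $g_t\mu_{\sigma\sigma}$ is negative on $\overline Q$. Completing the square bounds the bracket in (7) above by $Cg_{t\xi}^2$. By (3) and the Cauchy–Schwarz inequality,
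$$
g_{t\xi}^2\le g_{tt}\,g_{\xi\xi}\le CE .
$$

For the first term, apply Lemma 4 at $Z_\varepsilon$, where $A=D_y^2g+\varepsilon I>0$. Here $X=\nabla^2g_\xi$, and the first $n-1$ entries of its $i$-th column form the vector $\pi W_i\xi$, where $W_i=\partial_iW$. Hence
$$
f''(Z_\varepsilon)[V,V]\le2a_\varepsilon^{ij}\langle A^{-1}\pi W_i\xi,\pi W_j\xi\rangle\le2a_\varepsilon^{ij}\langle RW_i\xi,W_j\xi\rangle .
$$
The second inequality holds because $a_\varepsilon>0$ and $\pi^TA^{-1}\pi\le R$. The latter follows from (6) with $M=W+\varepsilon I$, on restricting $\zeta$ to the $y$ directions.

We have proved that, for every $\xi$,
$$
\langle(L_\varepsilon W)\xi,\xi\rangle\le2a_\varepsilon^{ij}\langle RW_i\xi,W_j\xi\rangle+C|\xi|\,\big(|W\xi|+\varepsilon|\xi|\big), \tag{8}
$$
where $L_\varepsilon$ acts on $W$ entry by entry.

**Taking the trace.** Let $\xi_m=Re_m$ be the columns of $R$ at the point under consideration. The rule $\partial R=-R(\partial W)R$ gives
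$$
\begin{aligned}
L_\varepsilon\operatorname{tr}R&=2a_\varepsilon^{ij}\operatorname{tr}(RW_iRW_jR)-\operatorname{tr}\big(R(L_\varepsilon W)R\big)\\
&=\sum_m\Big(2a_\varepsilon^{ij}\langle RW_i\xi_m,W_j\xi_m\rangle-\langle(L_\varepsilon W)\xi_m,\xi_m\rangle\Big).
\end{aligned}
$$
Since $W\ge0$, we have $|W\xi_m|\le1$ and $\varepsilon|\xi_m|\le1$. By (8), each summand is at least $-2C/\varepsilon$. Thus
$$
L_\varepsilon\rho_\varepsilon\ge-2nC\qquad\text{almost everywhere in }Q .
$$

**Conclusion.** Lemma 3 now applies to $k=\dim\ker W$. Return to the variables $(x,t)$, and let $l(x,t)$ be the rank in question. Every point of $\Omega\times(0,T]$ has a relative neighbourhood in which
$$
l(x_1,t_1)\le l(x_2,t_2)\qquad\text{whenever }t_1\le t_2 .
$$
Taking $t_1=t_2$ shows that $l(\cdot,t)$ is locally constant, hence constant on the connected set $\Omega$. Taking $x_1=x_2$ shows that $l$ is locally nondecreasing in $t$, hence nondecreasing on $(0,T]$. ∎

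## 5. Proof of Corollary 2

With $s=1/|\nabla u|$ and $\theta=s\nabla u$, each equation has the form
$$
u_t=\alpha(s)\,(\Delta u-u_{\theta\theta})+\beta(s)\,u_{\theta\theta},\qquad u_{\theta\theta}=\langle\nabla^2u\,\theta,\theta\rangle,
$$
where $\alpha,\beta>0$. Multiplying by $s^3/\beta$ gives (1) with
$$
\omega=\frac{s^2}{\beta},\qquad F=s^3\Big(\frac\alpha\beta\big(\operatorname{tr}r-\langle r\theta,\theta\rangle\big)+\langle r\theta,\theta\rangle\Big).
$$
This $F$ is smooth for $\nu\ne0$, and $F_r>0$. The coefficients are as follows.

| | $\alpha$ | $\beta$ | $s^2\alpha/\beta$ | $\omega$ | $\omega''$ |
|---|---|---|---|---|---|
| (a) | $s^{2-p}$ | $(p-1)s^{2-p}$ | $\dfrac{s^2}{p-1}$ | $\dfrac{s^p}{p-1}$ | $p\,s^{p-2}$ |
| (b) | $(1+s^{-2})^{-1/2}$ | $(1+s^{-2})^{-3/2}$ | $1+s^2$ | $\dfrac{(1+s^2)^{3/2}}{s}$ | $\dfrac{2s^4+s^2+2}{s^3\sqrt{1+s^2}}$ |
| (c) | $1+s^{-2}$ | $1$ | $1+s^2$ | $s^2$ | $2$ |

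In each case $\omega>0$ and $\omega''>0$, so it remains to check (S).

Rotate so that $\theta=e_n$. Write $\tilde B=\operatorname{diag}(-M,0)$ with $M>0$, and $b=(b',s)$. The system $B(\zeta',\zeta_n,\tau)=(\eta',\eta_n,0)$ has the solution
$$
\tau=\eta_n/s,\qquad \zeta'=-M^{-1}(\eta'-\tau b'),\qquad \zeta_n=-(b'\cdot\zeta'+\chi\tau)/s .
$$
Therefore
$$
\langle JB^{-1}J^T\eta,\eta\rangle=-\langle M^{-1}(\eta'-\tau b'),\eta'-\tau b'\rangle-\chi\tau^2 .
$$
Substituting $r=s^{-1}JB^{-1}J^T$ into $F$ gives
$$
-\Phi=\frac{s^2\alpha}{\beta}\operatorname{tr}M^{-1}+\langle M^{-1}b',b'\rangle+\chi .
$$
By (6), $\langle M^{-1}\eta,\eta\rangle$ is a maximum of linear functions of $(M,\eta)$, so it is jointly convex. Hence the three functions
$$
\langle M^{-1}b',b'\rangle,\qquad \operatorname{tr}M^{-1}=\sum_{m<n}\langle M^{-1}e_m,e_m\rangle,\qquad s^2\operatorname{tr}M^{-1}=\sum_{m<n}\langle M^{-1}se_m,se_m\rangle
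$$
are convex in $B$. By the table, $-\Phi$ is a nonnegative combination of them plus the linear function $\chi$. So (S) holds and Theorem 1 applies. ∎
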